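# A short proof of Khayutin's theorem on the joint equidistribution of CM points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khayutin proved the mixing conjecture of Michel and Venkatesh for imaginary quadratic orders of bounded conductor that are split at two fixed primes and have no Landau–Siegel zero. We give a short proof of his theorem in its full adelic form. Like the original, it uses the joinings theorem of Einsiedler and Lindenstrauss. The arithmetic is reduced to a single counting estimate, which gives the equidistribution of the marginals, handles shifts of small norm, and excludes Hecke correspondences.

## 1. Introduction

Let $B$ be a quaternion algebra over $\mathbb Q$ with a maximal order $\mathcal O$, and let $G=B^\times/\mathbb G_m$. Every $\mathbb Q$-form of $\mathrm{PGL}_2$ arises in this way. Put $X=G(\mathbb Q)\backslash G(\mathbb A)$. A superscript $+$ denotes the image of the quaternions of norm one. Fix a maximal compact torus $K_\infty\subset G(\mathbb R)$.

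A *datum* $(E,g,s)$ consists of an imaginary quadratic field $E\subset B$, with torus $T=E^\times/\mathbb G_m\subset G$, and elements $g\in G(\mathbb A)$ and $s\in T(\mathbb A)$. Its *order* is $\Lambda=E\cap g\widehat{\mathcal O}g^{-1}$. Its *measure* is the image of the Haar probability measure of $[T]=T(\mathbb Q)\backslash T(\mathbb A)$ under the map $t\mapsto (tg,tsg)\in X\times X$.

**Theorem 1** (Khayutin [Kh, Theorem 3.2]). *Fix distinct primes $p_1,p_2$ and $c_0>0$. Let $(E_i,g_i,s_i)$ be data with orders $\Lambda_i$ and measures $\mu_i$. Suppose that $|\operatorname{disc}\Lambda_i|\to\infty$ and that:*

- (H1) *$g_{i,\infty}^{-1}T_i(\mathbb R)g_{i,\infty}=K_\infty$;*
- (H2) *$p_1$ and $p_2$ split in $E_i$;*
- (H3) *$\zeta_{E_i}$ has no zero in $(1-c_0/\log|\operatorname{disc}E_i|,\,1)$;*
- (H4) *the conductors of the $\Lambda_i$ are bounded;*
- (H5) *each compact subset of $G(\mathbb A)$ meets $g_i^{-1}T_i(\mathbb Q)s_ig_i$ for only finitely many $i$.*

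*Then every weak-∗ limit point of $(\mu_i)$ is a probability measure invariant under $G(\mathbb A)^+\times G(\mathbb A)^+$.*

Let $\mathfrak N(s)$ be the least norm of an invertible integral ideal in the class of $s$. The finite parts of the elements of a compact set have lifts of bounded norm in $\widehat{\mathcal O}$, so $\mathfrak N(s_i)\to\infty$ implies (H5). Hence Theorem 1 contains the classical formulation [Kh, Theorem 1.3]. The results on $n$-fold products and Galois orbits are deduced from it in [Kh, §3].

### Earlier work

The conjecture is from [MiV]. Ellenberg, Michel and Venkatesh [EMV] treated the range $\mathfrak N(s)\le|\operatorname{disc}\Lambda|^{1/2-\eta}$, in the definite case, by Linnik's ergodic method [Li]. Khayutin's paper, of about 130 pages, contains the only proof of Theorem 1 that I know.

Blomer, Brumley and Khayutin [BBK] removed the splitting conditions for compact quotients, assuming GRH and, in the indefinite case, the Ramanujan conjecture. Blomer, Brumley and Radziwiłł [BBR] treat the companion problem for two distinct quaternion algebras. Kim, Wieser and Yang [KWY] obtain a positive Haar component in a closely related problem. According to recent preprints [OAI, Ba, Ke], (H3) always holds. We keep it as a hypothesis and do not use those preprints.

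### What is new

The theorem is Khayutin's, and we keep three of his ideas: apply the joinings theorem, unfold to a sum over the values of a quadratic polynomial, and bound this sum by a sieve. The simplifications are as follows.

1. **No entropy or cross-correlations.** All the intermediate measures are carried by one explicit set $\mathcal Z$. A first moment bound shows that the limit measure gives $\mathcal Z$ no mass.

2. **No invariant theory, genus theory or lattice point error terms.** We keep the local orbital integrals as weights, and bound the mean of their product by the product of their means. Each local mean takes a few lines to compute. We sum over a box in place of an ellipse, so the estimate holds for $\mathfrak N(s)\ge|\operatorname{disc}\Lambda|^\eta$ with any $\eta>0$.

3. **The same estimate does the rest.** Averaged over $s$, it is Linnik's basic lemma with no $\varepsilon$-loss. The mean ergodic theorem then gives both the equidistribution of the marginals and the remaining range of shifts. We therefore quote neither Duke's theorem nor [EMV], use no subconvexity, and have no numerical exponents to match.

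The use of a sieve to remove the $\varepsilon$-loss from Linnik's pair count appears in work of Bourgain, Rudnick and Sarnak [BRS]. Comparing a small shift with the Hecke correspondence that contains it is the idea of [EMV]. Our sieve lemma follows the method of Erdős [Er], Wolke [Wo], Shiu [Sh] and Nair [Na], and is proved in full. No result of [Kh] is used.

## 2. Preliminaries

Implied constants may depend on $B,\mathcal O,K_\infty,p_1,p_2,c_0$. The letter $\ell$ denotes a prime. We write $\mathrm n$ for the reduced norm and for the norm of an ideal, $\tau$ for the divisor function, and $\psi(N)=N\prod_{\ell\mid N}(1+1/\ell)$.

By (H2) we may fix identifications $\mathcal O_{p_j}=M_2(\mathbb Z_{p_j})$. Put
$$a_j=\operatorname{diag}(p_j,p_j^{-1})\in G(\mathbb Q_{p_j})^+,\qquad p=p_1,\qquad a=a_1,\qquad G_v^+=G(\mathbb Q_v)^+.$$
The field $E$ has maximal order $\mathfrak o$, discriminant $D$, quadratic character $\chi$ and class number $h$. By (H4) we have $|D_i|\to\infty$. We usually omit the index $i$ and assume that $|D|$ is large.

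### 2.1. Quoted results

**(F1) Joinings** [EL, Theorem 1.4]. Let $S\ni\infty,p_1,p_2$ be a finite set of places, and put $G_S^+=\prod_{v\in S}G_v^+$. Let $\Gamma_1,\Gamma_2\subset G(\mathbb Q)\cap G_S^+$ be $S$-arithmetic lattices such that the group generated by the unipotent elements acts ergodically on each $\Gamma_j\backslash G_S^+$. Let $\lambda$ be a probability measure on the product of these spaces, with Haar marginals, invariant and ergodic under the diagonal action of $\langle a_1,a_2\rangle\cong\mathbb Z^2$. Then $\lambda$ is the Haar measure on an orbit $(\Gamma_1\times\Gamma_2)L(b_1,b_2)$, where $L$ has finite index in $\mathbf L(\mathbb Q_S)$ for a $\mathbb Q$-subgroup $\mathbf L\subset G\times G$. (The class-$\mathcal A'$ condition of [EL] holds because $\operatorname{Ad}a_j$ has eigenvalues $1,p_j^{\pm2}$.)

**(F2) Adelic mixing** [GMO, §1]. If $f_1,f_2\in L^2(X)$ and one of them is orthogonal to all automorphic characters, then $\int_Xf_1(x)f_2(x\xi)\,dx\to0$ as $\xi\to\infty$ in $G(\mathbb A)$.

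**(F3) The upper bound sieve** [IK, Lemma 6.3]. Let $A_\ell$ be events in a finite probability space, indexed by some primes $\ell\le z$. Let $0\le\rho_\ell\le\min(2/\ell,3/4)$. For squarefree products $r$ of these primes write $\Pr(\bigcap_{\ell\mid r}A_\ell)=\prod_{\ell\mid r}\rho_\ell+\Delta_r$. Then the probability that no $A_\ell$ occurs is $\ll\prod_\ell(1-\rho_\ell)+\sum_{r\le z^{20}}|\Delta_r|$.

**(F4) The classical zero-free region** [MoV, Theorem 11.4]. Under (H3), we have $L'/L(\sigma,\chi)\ll\log|D|$ for $\sigma\ge1$.

Mertens' estimates, (F4) and the class number formula give, for $|D|\le R\le|D|^2$,
$$\prod_{\ell\le R}\Big(1-\frac{\chi(\ell)}\ell\Big)^{-1}\asymp L\Big(1+\frac1{\log R},\chi\Big)\asymp L(1,\chi)\asymp\frac h{\sqrt{|D|}}. \tag{1}$$
In particular $h\gg\sqrt{|D|}/\log|D|$. This is our only use of (H3).

We also use weak and strong approximation, and Mautner's lemma: in a unitary representation of $(G_p^+)^r$, a vector fixed by $(a,\dots,a)$ is fixed by the whole group.

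**Lemma 2.** *A finite measure on $X^r$ that is invariant under $(G_p^+)^r$ is invariant under $(G(\mathbb A)^+)^r$.*

*Proof.* Lift it to a Radon measure on $G(\mathbb A)^r$, left invariant under $G(\mathbb Q)^r$. Each $(G_v^+)^r$ is closed, normal and unimodular. So left and right invariance under it are equivalent: both say that the measure is a superposition of Haar measures on its cosets.

The left stabilizer of our measure is closed and contains $G(\mathbb Q)^r$ and $(G_p^+)^r$. By strong approximation it contains every $(G_v^+)^r$. Hence so does the right stabilizer, and these groups generate a dense subgroup of $(G(\mathbb A)^+)^r$. ∎

### 2.2. Normalization

We may multiply the $g_i$ on the right by a bounded sequence in $G(\mathbb A_f)$. This preserves (H1)–(H3) and (H5). Along a subsequence it only translates the limit measure, which is harmless because $G(\mathbb A)^+$ is normal.

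If $B_\ell$ is a division algebra, then $\Lambda_\ell$ is already maximal. Otherwise write $\mathcal O_\ell=M_2(\mathbb Z_\ell)$ and $L=g_\ell\mathbb Z_\ell^2$. If $f$ is the conductor, then $L\subset\mathfrak o_\ell L\subset f^{-1}L$. So a bounded change of $g$ replaces $L$ by the free $\mathfrak o_\ell$-module $\mathfrak o_\ell L$, for all $\ell$ at once. At $p_j$ the idempotents of $\mathfrak o_{p_j}$ split this lattice, so a further factor in $\mathrm{GL}_2(\mathbb Z_{p_j})$ makes $g_{p_j}^{-1}E_{p_j}g_{p_j}$ diagonal. Thus we assume from now on that
$$\Lambda=\mathfrak o,\qquad a_1,a_2\in H:=g^{-1}T(\mathbb A)g.$$

Let $\nu$ be the image of the Haar measure of $[T]$ under $t\mapsto tg$, and let $\xi=g^{-1}sg$. The measure of the datum is the image of $\nu$ under $x\mapsto(x,x\xi)$. It is invariant under the diagonal action of $H$, and both its marginals equal $\nu$.

### 2.3. Level structures

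For a finite set $\Sigma\subset H$ containing $1$, put
$$\mathcal O_\Sigma=\bigcap_{\zeta\in\Sigma}\zeta\widehat{\mathcal O}\zeta^{-1},\qquad N=[\widehat{\mathcal O}:\mathcal O_\Sigma],\qquad \mathcal R=g\widehat{\mathcal O}g^{-1},\qquad \mathcal R'=g\mathcal O_\Sigma g^{-1}.$$
We call $N$ the *level* of $\Sigma$. Both $\mathcal R$ and $\mathcal R'$ contain $\widehat{\mathfrak o}$. When $B_\ell$ is split, $\mathcal R_\ell\cong\operatorname{End}_{\mathbb Z_\ell}(\mathfrak o_\ell)$.

The group $C_\ell=E_\ell^\times/\mathbb Q_\ell^\times\mathfrak o_\ell^\times$ is infinite cyclic, trivial, or of order two, according as $\ell$ is split, inert or ramified in $E$. Writing $k=v_\ell(N)$, we get the following description.

- If $\ell$ splits in $E$, we may take $\mathcal R_\ell=M_2(\mathbb Z_\ell)$ with $E_\ell$ diagonal. Then $\mathcal R'_\ell$ consists of the integral matrices whose off-diagonal entries are divisible by $\ell^{k_1}$ and $\ell^{k_2}$ respectively, where $k_1+k_2=k$.
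- If $\ell$ is inert, or $B_\ell$ is a division algebra, then $k=0$.
- Otherwise either $k=0$, or $k=1$ and $\mathcal R'_\ell=\mathcal R_\ell\cap\pi\mathcal R_\ell\pi^{-1}$ for a uniformizer $\pi$ of $E_\ell$.

So $\mathcal O_\Sigma$ is an Eichler order of level $N$, and $[\widehat{\mathcal O}^\times:\mathcal O_\Sigma^\times]=\psi(N)$.

## 3. A sieve lemma

The symbols $\mathbb P$ and $\mathbb E$ refer to the Haar probability measure on $\widehat{\mathbb Z}^2$.

**Lemma 3.** *Let $0<\eta\le1$ and $R\ge2$. Let $m=q-c$, where $q$ is a primitive integral binary quadratic form and $c\in\mathbb Z$. Let $\mathcal B\subset\mathbb Z^2$ be a product of two intervals, each containing at least $R^\eta$ integers, on which $|m|\le R$. Let $N\le R^{\eta/300}$ be a positive integer. Suppose that functions $\omega_\ell:\mathbb Z_\ell\setminus\{0\}\to[0,\infty)$ satisfy:*

1. *$\omega_\ell\le1+v_\ell$;*
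2. *$\omega_\ell$ is invariant under multiplication by $1+\ell\mathbb Z_\ell$;*
3. *$\omega_\ell=1$ on $\mathbb Z_\ell^\times$ if $\ell\nmid N$.*

*Put $\bar\omega_\ell=\mathbb E\,\omega_\ell(m)$. Then*
$$\frac1{|\mathcal B|}\sum_{\substack{\alpha\in\mathcal B\\ m(\alpha)\ne0}}\prod_\ell\omega_\ell(m(\alpha))\ll_\eta\prod_{\ell\le R}\bar\omega_\ell+R^{-\eta/300}.$$

*Proof.* Constants in this proof may depend on $\eta$, so we may take $R$ large. Put $z=\lfloor R^{\eta/100}\rfloor\ge N$.

After a change of variables over $\mathbb Z_\ell$, the coefficient of $x_1^2$ in $q$ is a unit. For fixed $x_2$, the condition $\ell^k\mid m$ then forces $x_1$ to lie within $\ell^{-k/2}$ of one of two roots in $\overline{\mathbb Q}_\ell$. Hence
$$\mathbb P(\ell^k\mid m)\le2\ell^{-\lceil k/2\rceil}. \tag{2}$$
Also $m$ takes both parities. So $\rho_\ell:=\mathbb P(\ell\mid m)\le\min(2/\ell,3/4)$. For $\ell\nmid N$ we have $\bar\omega_\ell\ge1-\rho_\ell$.

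For $y\ge1$ define functions, almost everywhere on $\widehat{\mathbb Z}^2$, by
$$d_*=\prod_{\ell\mid N}\ell^{v_\ell(m)},\qquad d_y=\prod_{\ell\le y,\ \ell\nmid N}\ell^{v_\ell(m)},\qquad W_y=\prod_{\ell\le y\text{ or }\ell\mid N}\omega_\ell(m).$$
The summand in the lemma is $W_R$, and it is at most $\tau(m)$.

*Step 1: exceptional points.* Call $\alpha\in\mathcal B$ exceptional if $d_*>z^4$, or if $\ell^{v_\ell(m)}>z^4$ for some $\ell\le z$. Then $m(\alpha)$ has a divisor $r\in(z^4,z^5]$ that is composed of primes dividing $N$ or is a power of a prime $\ell\le z$. The number of such $r$ is
$$\ll z^{5\varepsilon}\prod_{\ell\mid N}(1-\ell^{-\varepsilon})^{-1}+z\log z\ll z\log z$$
for small fixed $\varepsilon$. By (2), each of them divides $m$ on a proportion $\ll\tau(r)r^{-1/2}$ of $\mathcal B$. By the divisor bound, the exceptional points contribute $O(z^{-1/2})$ to the average, which is acceptable.

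*Step 2: passing to the Haar measure.* Let $Y$ be the least integer $y\in[2,z]$ with $d_y>z$, and put $Y=z$ if there is none. At a non-exceptional point, $d_*d_Y\le z^9$.

Fix $y$ and $d\le z^9$. The value of $d_*d_y$ determines whether $Y=y$. So the event $\{Y=y,\ d_*d_y=d\}$ is a disjoint union of *cells* of the form
$$\{\alpha\equiv\alpha_0\bmod Nd^2,\quad \ell\nmid m(\alpha)\text{ for all }\ell\le y\text{ with }\ell\nmid Nd\}.$$
By assumptions 2 and 3, $W_y$ is constant on each cell.

Since $Nd^2\le z^{19}$, the points of $\mathcal B$ in one class modulo $Nd^2$ form a grid with $\gg z^{81}$ points on each side. Apply (F3) to this grid, where $\Delta_r\ll rz^{-81}$. The total remainder $O(z^{-41})$ is negligible against $\prod(1-\rho_\ell)\gg(\log z)^{-2}$. Thus the proportion of $\mathcal B$ in a cell is
$$\ll(Nd^2)^{-2}\prod_{\ell\le y,\ \ell\nmid Nd}(1-\rho_\ell)=\mathbb P(\text{cell}).$$

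Suppose that $z^{1/(j+1)}<y\le z^{1/j}$, where $1\le j\le\log_2z$. Then $\log R/\log y\le\kappa j$ with $\kappa=300/\eta$. The integer $m/d$ has at most $\kappa j$ prime factors, so the weights omitted from $W_y$ have product at most $\tau(m/d)\ll\min(2^{\kappa j},z^{1/8})$. Moreover, by independence and Mertens' theorem,
$$\mathbb E[1_{Y=y}W_R]=\mathbb E[1_{Y=y}W_y]\prod_{y<\ell\le R,\ \ell\nmid N}\bar\omega_\ell\gg j^{-2}\,\mathbb E[1_{Y=y}W_y].$$
So the non-exceptional points contribute
$$\ll\sum_{1\le j\le\log_2z}j^2\min(2^{\kappa j},z^{1/8})\ \mathbb E\big[1_{Y\le z^{1/j}}W_R\big]. \tag{3}$$

*Step 3: Rankin's trick.* We claim that
$$\mathbb E\big[1_{Y\le z^{1/j}}W_R\big]\ll\max(e^{-\kappa j},z^{-1/4})\prod_{\ell\le R}\bar\omega_\ell. \tag{4}$$
This is trivial for $j=1$. For $j\ge2$ put $y=z^{1/j}$ and $\theta=\min(1/4,\kappa/\log y)$. If $Y\le y$ then $d_y>z$. So the left side of (4) is at most
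$$z^{-\theta}\,\mathbb E[d_y^\theta W_R]=z^{-\theta}\prod_{\ell\le R}\bar\omega_\ell\prod_{\ell\le y,\ \ell\nmid N}\Big(1+\bar\omega_\ell^{-1}\,\mathbb E\big[(\ell^{\theta v_\ell(m)}-1)\,\omega_\ell(m)\big]\Big).$$
For $\ell\le y$ we have $\ell^{\theta k}\le e^{2\kappa}\ell^{\max(k-2,0)/4}$. By (2), the last expectation is therefore at most
$$\sum_{k\ge1}(k\theta\log\ell)\,\ell^{\theta k}(k+1)\cdot2\ell^{-\lceil k/2\rceil}\ll\frac{\theta\log\ell}\ell.$$
Since $\bar\omega_\ell\ge1/4$ for $\ell\nmid N$ and $\theta\log y\le\kappa$, the last product is bounded. This proves (4).

Now (3) is $\ll\prod_{\ell\le R}\bar\omega_\ell\cdot\sum_{j\le\log_2z}j^2\big((2/e)^{\kappa j}+z^{-1/8}\big)\ll\prod_{\ell\le R}\bar\omega_\ell$. ∎

## 4. The counting estimate

Let $\mathcal C\subset G(\mathbb R)$ be compact, let $M\ge1$, and let $\Sigma$ have level $N$. Let $U(M,\Sigma)$ be the image in $G(\mathbb A_f)$ of
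$$\{c\in\mathcal O_\Sigma:\ \mathrm n(c)\in w\widehat{\mathbb Z}^\times\text{ for some integer }1\le w\le M\}.$$
This is an open set. For an arbitrary $s\in[T]$ put
$$I(s)=\int_{[T]}\#\{\gamma\in G(\mathbb Q):(tg)^{-1}\gamma\,tsg\in\mathcal C\times U(M,\Sigma)\}\,dt.$$

**Proposition 4.**

(a) *For all $s$, we have $I(s)\ll_{\mathcal C,M,\varepsilon}|D|^\varepsilon$.*

(b) *For every $\eta\in(0,1)$ there is $\delta=\delta(\eta)>0$ such that*
$$I(s)\ll_{\mathcal C,M,\eta}\frac1{\psi(N)}\qquad\text{whenever }\ \mathfrak N(s)\ge|D|^\eta\ \text{ and }\ N\le|D|^\delta.$$

*Proof. Step 1: coordinates.* Lift $s$ to an idele of $E$, with associated fractional ideal $\mathfrak s$. Since $\mathbb A_f^\times=\mathbb Q^\times\widehat{\mathbb Z}^\times$, each element counted has a lift $\gamma\in B^\times$ with
$$t_f^{-1}\gamma\,t_fs_f\in\mathcal R',\qquad w:=\mathrm n(\gamma)\,\mathrm n(\mathfrak s)\in\mathbb Z,\qquad0<|w|\le M. \tag{5}$$
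It suffices to treat one value of $w$.

Write $\gamma=\alpha+\beta$ in the orthogonal decomposition $B=E\oplus E^\perp$. Then $t^{-1}\gamma t=\alpha+(\bar t/t)\beta$. The elements of $\mathcal R$ have integral trace against $\widehat{\mathfrak o}$, so their $E$-components lie in the inverse different. Therefore $\alpha\in\mathfrak L:=(\sqrt D\,\mathfrak s)^{-1}$.

On the lattice $\mathfrak L$, the form $q(\alpha)=|D|\,\mathrm n(\mathfrak s)\,\mathrm n(\alpha)$ is primitive and integral of discriminant $D$. Its nonzero values are the norms of the integral ideals in the class of $\mathfrak s$, so its minimum is $A:=\mathfrak N(s)$.

By (H1), the ratio $\mathrm n(\alpha)/|\mathrm n(\gamma)|=q(\alpha)/|wD|$ is a fixed continuous function of the real component of $(tg)^{-1}\gamma tsg$. Thus $q(\alpha)\ll|D|$. In a reduced basis of $\mathfrak L$ we have $q\asymp Ax_1^2+(|D|/A)x_2^2$. So $\alpha$ lies in a box $\mathcal B$ with sides $\asymp\sqrt{|D|/A}$ and $\asymp\sqrt A$. Both sides are $\gg\sqrt A$, we have $|\mathcal B|\asymp\sqrt{|D|}$, and $q\ll|D|$ on $\mathcal B$.

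Put $m=q(\alpha)-w|D|$ and $u_\ell=\mathrm n(s_\ell)/\mathrm n(\mathfrak s)\in\mathbb Z_\ell^\times$. Since $\mathrm n(\gamma)=\mathrm n(\alpha)+\mathrm n(\beta)$,
$$u_\ell m=-|D|\,\mathrm n(\beta s_\ell). \tag{6}$$

*Step 2: unfolding.* If $m=0$, then $\beta=0$, and by (5) the ideal $\alpha\mathfrak s$ is integral of norm at most $M$. There are $O(1)$ such terms, and none if $\mathfrak N(s)>M$.

Now fix $\alpha$ with $m\ne0$. This fixes $\mathrm n(\beta)$. By Hilbert's Theorem 90, the $\beta\in E^\perp$ with this norm, if there are any, form a single free orbit under conjugation by $T(\mathbb Q)$. Choose one such $\beta$. The sum over the orbit unfolds the integral over $[T]$ to an integral over $T(\mathbb A)$.

Condition (5) is invariant under $T(\mathbb R)\times\widehat{\mathfrak o}^\times/\widehat{\mathbb Z}^\times$. This subgroup has volume $1/h$ for $|D|>4$, and the quotient of $T(\mathbb A)$ by it is $\bigoplus_\ell C_\ell$. So $\alpha$ contributes at most $h^{-1}\prod_\ell n_\ell$ to $I(s)$, where
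$$n_\ell=\#\{t\in C_\ell:\ t^{-1}(\alpha+\beta)s_\ell\,t\in\mathcal R'_\ell\}.$$

*Step 3: the local factors.* Call $\ell$ *bad* if it divides $2w\operatorname{disc}B$, and *good* otherwise. The bad primes are bounded. Let $k=v_\ell(N)$. We define weights $\omega_\ell$ that do not depend on $\alpha$.

*Split $\ell$.* By (6), the valuations of the two off-diagonal entries of $\gamma s_\ell$ add up to $v_\ell(m)$. Conjugation by a generator of $C_\ell$ raises one valuation by $1$ and lowers the other by $1$. Hence
$$n_\ell\le\omega_\ell(m):=\max(0,\,v_\ell(m)-k+1).$$

*Bad nonsplit $\ell$.* Here $n_\ell\le2$, and we put $\omega_\ell=1$.

At a good prime, $E_\ell^\perp$ is generated over $E_\ell$ by the Galois conjugation of $\mathfrak o_\ell$, an endomorphism of determinant $-1$. Since $|D|=\mathrm n(\sqrt D)$, (6) shows that $u_\ell m$ is a norm from $E_\ell$. We use this in the two remaining cases.

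*Good inert $\ell$.* Here $v_\ell(m)$ must be even, so $n_\ell\le\omega_\ell(m):=1_{2\mid v_\ell(m)}$.

*Good ramified $\ell$.* Let $\chi_\ell$ be the quadratic character of $\mathbb Q_\ell^\times$ whose kernel is the group of norms. Then $n_\ell\le2=1+\chi_\ell(u_\ell m)$. Conjugation by $\pi=\sqrt D$ changes the sign of $\beta$. If $\ell\nmid m$, then $2\beta s_\ell$ has non-integral norm by (6). In that case the two elements $(\alpha\pm\beta)s_\ell$ cannot both lie in $\mathcal R_\ell$, and neither lies in $\mathcal R_\ell\cap\pi\mathcal R_\ell\pi^{-1}$. Hence
$$n_\ell\le\omega_\ell(m):=\begin{cases}1_{k=0}&\text{if }\ell\nmid m,\\ 1+\chi_\ell(u_\ell m)&\text{if }\ell\mid m.\end{cases}$$

These weights satisfy assumptions 1–3 of Lemma 3. The terms with $m\ne0$ contribute
$$\ll\frac1h\sum_{\alpha\in\mathcal B,\ m(\alpha)\ne0}\ \prod_\ell\omega_\ell(m(\alpha)) \tag{7}$$
to $I(s)$. The product is at most $\tau(m)$, so (a) follows from (1).

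*Step 4: the local means.* We show that
$$\bar\omega_\ell=\frac{1-\ell^{-2}}{1-\chi(\ell)/\ell}\cdot\frac1{\psi(\ell^k)}\quad(\ell\text{ good}),\qquad\bar\omega_\ell\ll\frac1{\psi(\ell^k)}\quad(\ell\text{ bad}). \tag{8}$$
When $\alpha$ is uniform in $\mathfrak L_\ell$, the element $x=\sqrt D\,\alpha s_\ell$ is uniform in $\mathfrak o_\ell$, and $u_\ell m=\mathrm n(x)-u_\ell w|D|$.

Let $\ell$ be good and unramified. Then $x$ is a unit with probability $(1-1/\ell)(1-\chi(\ell)/\ell)$, and the norm maps $\mathfrak o_\ell^\times$ onto $\mathbb Z_\ell^\times$. Therefore
$$\mathbb P(\ell^j\mid m)=(1-\chi(\ell)/\ell)\,\ell^{-j}\qquad(j\ge1).$$
For split $\ell$ we get $\bar\omega_\ell=\sum_{j\ge k}\mathbb P(\ell^j\mid m)$, which is $1+1/\ell$ if $k=0$ and $\ell^{-k}$ if $k\ge1$. For inert $\ell$ we get $\bar\omega_\ell=\sum_{j\ge0}(-1)^j\,\mathbb P(\ell^j\mid m)=1-1/\ell$. Both agree with (8).

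Let $\ell$ be good and ramified. Then $\ell\mid m$ exactly when $x=\sqrt D(x_1+x_2\sqrt D)$ with $x_1,x_2\in\mathbb Z_\ell$, an event of probability $1/\ell$. On this event $\chi_\ell(u_\ell m)=\chi_\ell(x_1^2-c)$, where $c=u_\ell w+Dx_2^2$ is a unit. On a class $x_1\bmod\ell$ with $x_1^2\equiv c$, the value $x_1^2-c$ is uniform in $\ell\mathbb Z_\ell$, so $\chi_\ell$ averages to zero there. On units $\chi_\ell$ is the Legendre symbol. The mean of $\chi_\ell(x_1^2-c)$ over $x_1$ is thus
$$\frac1\ell\sum_{x_1\bmod\ell}\Big(\frac{x_1^2-c}\ell\Big)=-\frac1\ell.$$
So $\bar\omega_\ell=(1-1/\ell)(1_{k=0}+1/\ell)$, which agrees with (8).

For bad nonsplit $\ell$, (8) is trivial because $k\le1$. For bad split $\ell$ we have $\mathrm n(x)=x_1x_2$. Conditioning on $v_\ell(x_1)$ gives $\mathbb P(\ell^j\mid m)\le(1+v_\ell(w))\ell^{-j}$, and summing over $j\ge k$ gives (8).

*Step 5: conclusion.* Under the hypotheses of (b), and for large $|D|$, there are no terms with $m=0$. Apply Lemma 3 to (7), with $R$ a large constant multiple of $|D|$ and with $\eta/3$ in place of $\eta$. Take $\delta=\eta/2000$. By (8) and (1),
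$$I(s)\ll\frac{\sqrt{|D|}}h\bigg(\frac1{\psi(N)}\prod_{\ell\le R}\Big(1-\frac{\chi(\ell)}\ell\Big)^{-1}+|D|^{-\eta/900}\bigg)\ll\frac1{\psi(N)}.$$
For bounded $|D|$, part (b) follows from (a). ∎

## 5. The marginals and the small shifts

For an integer $Q\ge1$, let $K_\Sigma(Q)$ be the image of $\mathcal O_\Sigma^\times\cap(1+Q\mathcal O_\Sigma)$ in $G(\mathbb A_f)$, and put $K(Q)=K_{\{1\}}(Q)$. Then
$$[K(1):K_\Sigma(Q)]\le Q^4\psi(N),\qquad\zeta^{-1}K_\Sigma(Q)\zeta\subset K(Q)\quad(\zeta\in\Sigma). \tag{9}$$
Give $G(\mathbb A)$ the Haar measure $|\cdot|$ for which $X$ has volume one.

**Lemma 5.** *There is an absolute constant $\delta_0>0$ with the following property. Let $\Omega$ be a compact neighbourhood of $1$ in $G(\mathbb R)$, let $\Sigma$ have level $N\le|D|^{\delta_0}$, and put $V=\Omega\times K_\Sigma(Q)$. Then every bounded Borel function $F$ on $X$ satisfies*
$$\bigg|\frac1{|V|}\int_V\int_XF(xv)\,d\nu(x)\,dv\bigg|\ll_{\Omega,Q}\|F\|_{L^2(X)}.$$

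*Proof.* The average on the left equals $\int_XF(y)\rho(y)\,dy$, where
$$\rho(y)=\frac1{|V|}\int_{[T]}\#\{\gamma\in G(\mathbb Q):(tg)^{-1}\gamma y\in V\}\,dt.$$
Apply this identity with $F=\rho$. Since $VV^{-1}\subset\Omega\Omega^{-1}\times U(1,\Sigma)$, we obtain
$$\|\rho\|_2^2\le\frac1{|V|}\int_{[T]}I(s)\,ds,$$
where $I$ is formed with $\mathcal C=\Omega\Omega^{-1}$ and $M=1$.

At most $O(|D|^{1/4+\varepsilon})$ of the $h$ ideal classes have $\mathfrak N(s)<|D|^{1/4}$. By Proposition 4(a) they contribute $O(|D|^{-1/5})$ to the integral. By Proposition 4(b) the other classes contribute $O(1/\psi(N))$, provided $\delta_0\le\delta(1/4)$. If also $\delta_0\le1/10$, the integral is $O(1/\psi(N))$. By (9) we have $|V|\gg1/\psi(N)$. So $\|\rho\|_2\ll1$, and the Cauchy–Schwarz inequality finishes the proof. ∎

Take $\Sigma=\{1\}$ and $F=1_{X\setminus X_0}$ with $X_0$ compact. The lemma gives
$$\nu_i(X\setminus X_0V^{-1})\ll\operatorname{vol}(X\setminus X_0)^{1/2}.$$
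So the sequences $(\nu_i)$ and $(\mu_i)$ are tight, and their limit points are probability measures.

Call a function $\Phi$ on $X\times X$ *regular* if it is bounded, uniformly continuous under right translations, and invariant under some $K(Q)\times K(Q)$. Regular functions of compact support are dense in $C_c(X\times X)$, and translates of regular functions are regular. Put
$$\Phi_n(x,y)=\frac1n\sum_{0\le k<n}\Phi(xa^k,ya^k).$$
Let $\sigma_i$ be the image of the Haar measure of $X$ under $x\mapsto(x,x\xi_i)$. The sequence $(\sigma_i)$ is tight.

**Lemma 6.** *Suppose that $s_i$ has a lift whose ideal $\mathfrak s_i$ is integral of norm $|D_i|^{o(1)}$; hypothesis (H5) is not needed. Suppose that $\mu_i\to\mu$ and $\sigma_i\to\sigma$. If $\Phi$ is regular and $\Phi_n\to0$ in $L^2(\sigma)$, then $\mu(\Phi)=0$.*

*Proof.* Let $\Phi$ be invariant under $K(Q)\times K(Q)$, and let $\varepsilon>0$. Choose $\Omega$ invariant under conjugation by $K_\infty$, and so small that translation by $\Omega\times\Omega$ changes $\Phi$ by at most $\varepsilon$.

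Fix $n$ and put
$$F_i(x)=\Phi_n(x,x\xi_i),\qquad\Sigma=\{a^k,\ \xi_ia^k:\ 0\le k<n\}.$$
The finite part of each $\zeta\in\Sigma$ has a lift in $\widehat{\mathcal O}$ whose norm divides $r=p^{2n}\mathrm n(\mathfrak s_i)$. So $r\widehat{\mathcal O}\subset\mathcal O_\Sigma$, and $N\le r^4\le|D_i|^{\delta_0}$ for large $i$.

We have $\xi_{i,\infty}\in K_\infty$. Together with (9), this gives $|F_i(xv)-F_i(x)|\le\varepsilon$ for $v\in\Omega\times K_\Sigma(Q)$. By the invariance of $\mu_i$ and Lemma 5,
$$|\mu_i(\Phi)|=|\nu_i(F_i)|\le\varepsilon+C\|F_i\|_{L^2(X)}=\varepsilon+C\|\Phi_n\|_{L^2(\sigma_i)}.$$
The constant $C$ depends on $\Omega$ and $Q$, but not on $n$ or $i$. Let $i\to\infty$, then $n\to\infty$, then $\varepsilon\to0$. ∎

**Corollary 7.** *Every limit point of $(\nu_i)$ is invariant under $G(\mathbb A)^+$.*

*Proof.* Apply Lemma 6 with $s_i=1$ and $\Phi(x,y)=f(x)-f(xu)$, where $u\in G_p^+$ and $f\in C_c(X)$ is invariant under some $K(Q)$. By Mautner's lemma, $f(x)-f(xu)$ is orthogonal to the $a$-invariant vectors of $L^2(X)$. So $\Phi_n\to0$ in $L^2(\sigma)$ by the mean ergodic theorem. The limit point is therefore $G_p^+$-invariant, and Lemma 2 applies. ∎

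**Corollary 8.** *Theorem 1 holds if $\mathfrak N(s_i)=|D_i|^{o(1)}$.*

*Proof.* Multiplying $s_i$ by an element of $E_i^\times$ does not change $\mu_i$. So we may take $\mathfrak s_i$ integral of norm $\mathfrak N(s_i)$. Pass to a subsequence with $\mu_i\to\mu$ and $\sigma_i\to\sigma$. By (H5), $\xi_i\to\infty$.

For $f\in C_c(X)$ and $u\in G_p^+$, the function $f(x)-f(xu)$ is orthogonal to all automorphic characters. Applying (F2) with this function in either variable shows that $\sigma$ is invariant under $G_p^+\times G_p^+$.

Now let $\Psi$ be regular, let $u\in G_p^+\times G_p^+$, and put $\Phi=\Psi-\Psi(\,\cdot\,u)$. Mautner's lemma and the mean ergodic theorem in $L^2(\sigma)$ give $\Phi_n\to0$. By Lemma 6, $\mu(\Phi)=0$. So $\mu$ is invariant under $G_p^+\times G_p^+$, and Lemma 2 applies. ∎

## 6. The large shifts and the end of the proof

Let $\mu_i\to\mu$ along a subsequence. By Corollary 8 we may assume, after passing to a further subsequence, that $\mathfrak N(s_i)\ge|D_i|^\eta$ for a fixed $\eta>0$. Put
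$$\mathcal Z=\{(x,xc):\ x\in X,\ c\in G(\mathbb A),\ c_p\text{ is diagonal}\}.$$

**Lemma 9.** *We have $\mu(\mathcal Z)=0$.*

*Proof.* The set $\Sigma_n=\{1,a^n\}$ has level $p^{2n}$ and does not depend on $i$. For $\mathcal C$ and $M$ as in §4, consider the open sets
$$\mathcal Z_n(\mathcal C,M)=\{(x,xc):\ x\in X,\ c\in\mathcal C^\circ\times U(M,\Sigma_n)\}.$$
By the definition of $I$ and Proposition 4(b),
$$\mu(\mathcal Z_n(\mathcal C,M))\le\liminf_i\mu_i(\mathcal Z_n(\mathcal C,M))\le\liminf_iI(s_i)\ll_{\mathcal C,M,\eta}p^{-2n}.$$
So $\bigcap_n\mathcal Z_n(\mathcal C,M)$ is $\mu$-null.

If $c_p$ is diagonal, then any lift of $c_f$ in $\widehat{\mathcal O}$ commutes with $a$, and so lies in $\mathcal O_{\Sigma_n}$ for every $n$. Letting $M\to\infty$ and letting $\mathcal C$ exhaust $G(\mathbb R)$, we cover $\mathcal Z$ by countably many of these null sets. ∎

*Proof of Theorem 1.* Let $S\ni\infty,p_1,p_2$ be finite, and let $K^S$ be the part of $K(1)$ outside $S$. Let $\mu^S$ be the image of $\mu$ on $(X/K^S)^2$. By Lemma 2, it suffices to show that $\mu^S$ is invariant under $G_p^+\times G_p^+$ for every such $S$.

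The space $X/K^S$ is a finite union of open $G_S^+$-orbits. By weak approximation, each orbit contains a point represented by an element $y$ that is trivial at $S$. The orbit is then $\Gamma\backslash G_S^+$, with $\Gamma=G(\mathbb Q)\cap(G_S^+\times yK^Sy^{-1})$. The group $G_p^+$ is generated by unipotent elements. It acts ergodically on each orbit, by Lemma 2 applied to the restriction of Haar measure to an invariant set. By Mautner's lemma, so does $a$.

Decompose $\mu^S$ into ergodic components $\lambda$ for the diagonal action of $\langle a_1,a_2\rangle$. By Corollary 7, the marginals of $\mu^S$ are combinations of the ergodic Haar measures on the orbits. By uniqueness of the ergodic decomposition, almost every $\lambda$ is a joining of two of these Haar measures. So (F1) applies, and $\lambda$ is the Haar measure on an orbit $(\Gamma_1\times\Gamma_2)L(b_1,b_2)$.

The group $\mathbf L$ projects onto both factors, because the marginals of $\lambda$ are Haar measures. The group $G$ is simple and adjoint, and its $\mathbb Q$-automorphisms are conjugations by elements of $G(\mathbb Q)$. By Goursat's lemma there are two cases.

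*Case 1: $\mathbf L=G\times G$.* The group $G_p^+\times G_p^+$ has no proper subgroup of finite index, so $L$ contains it. Since it is normal, it preserves $\lambda$.

*Case 2: $\mathbf L$ is the graph of conjugation by some $\gamma_0\in G(\mathbb Q)$.* Put $c=b_1^{-1}\gamma_0^{-1}b_2\in G(\mathbb Q_S)$. Then $\lambda$ is carried by points of the form $(\Gamma_1x,\ \Gamma_2\gamma_0xc)$. Since $\lambda$ is invariant under $(a,a)$, there are $x,x'$ and $\gamma_j\in\Gamma_j$ with
$$xa=\gamma_1x',\qquad\gamma_0xca=\gamma_2\gamma_0x'c.$$
Eliminating $x'$ gives
$$x\,(cac^{-1}a^{-1})\,x^{-1}=\gamma_0^{-1}\gamma_2\gamma_0\gamma_1^{-1}\in G(\mathbb Q).$$
The real component of the left side is trivial, because that of $a$ is. So this rational element is trivial, and $c$ commutes with $a$. Hence $c_p$ is diagonal. In $X$, removing the rational factor $\gamma_0$ from the second coordinate only changes its components outside $S$. So $\lambda$ is carried by the image of $\mathcal Z$.

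The set $\mathcal Z$ is invariant under $K^S\times K^S$, so by Lemma 9 its image is $\mu^S$-null. Therefore almost every $\lambda$ falls under Case 1, and $\mu^S$ is invariant under $G_p^+\times G_p^+$. ∎
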